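\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\D}{\mathcal D}
\newcommand{\ma}{\mathsf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\title[Subelliptic Schr\"odinger equations in arbitrary step]{Observability of subelliptic Schr\"odinger equations in arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
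We study the observability of $i\partial_tu-(-\Delta)^su=0$, where $s>0$ and $\Delta$ is a sub-Laplacian of arbitrary step $k$.
First, for general smooth vector fields, we prove that a rank condition on the brackets at one covector forces observability to fail in any time if $2s<k$, and in small time if $2s=k$. Apart from two exceptional families in rank two, generic distributions of step $k\geq3$ satisfy this condition, or its analogue with $k-1$ in place of $k$. In particular, for a generic distribution of large enough corank and for every metric on it, the Schr\"odinger equation is never observable from a non-dense set.
We then prove matching positive results on Carnot groups, also for non-invariant metrics. For groups of every step, this gives the trichotomy that Letrouit and Sun found for Baouendi-Grushin operators. For square-integrable groups with one-dimensional center, we identify the critical time with the length of the longest unobserved vertical segment.
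\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
Let $M$ be a manifold with a smooth positive density, and let $X_1,\dots,X_N$ be smooth real vector fields satisfying H\"ormander's bracket condition. We consider the Friedrichs extension from $C_c^\infty(M)$ of
\[
\Delta=-\sum_{j=1}^NX_j^*X_j .
\]
No compactness is assumed, and Dirichlet problems are included. For a real number $s>0$, the equation
\begin{equation}\label{e:schrod}
i\partial_tu-(-\Delta)^su=0,\qquad u_{|t=0}=u_0\in L^2(M),
\end{equation}
is \emph{observable} from a measurable set $\omega$ in time $T$ if there is $C>0$ such that
\begin{equation}\label{e:obs}
\|u_0\|^2\leq C\int_0^T\|\one_\omega u(t)\|^2dt\qquad\text{for all }u_0\in L^2(M).
\end{equation}
By duality, this is equivalent to exact controllability from $\omega$. We write $T_{\inf}\in[0,+\infty]$ for the infimum of the times for which \eqref{e:obs} holds.

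Letrouit and Sun \cite{LS} studied the operator $\partial_x^2+|x|^{2\gamma}\partial_y^2$, of step $k=\gamma+1$, observed from a horizontal strip. For integer $s$, they showed that $T_{\inf}$ is zero, finite and positive, or infinite, according to whether $2s>k$, $2s=k$ or $2s<k$. They regarded general sub-Laplacians as out of reach, and asked for a geometric interpretation of the critical time in a wider setting.

The other results that we know concern step two. Burq and Sun \cite{BS} computed the critical time for $\gamma=s=1$. Fermanian Kammerer and Letrouit \cite{FKL} treated quotients of groups of Heisenberg type. Boulard, Hayat and Tr\'elat \cite{BHT} recently obtained a lower bound for $T_{\inf}$ on analytic almost-Riemannian surfaces. In step three, wave packets and quantum limits have been described for the Engel and Martinet models \cite{Ben,Ar}. For related questions on waves, see \cite{Let,AS}.

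In this paper we deal with arbitrary step. The obstruction to observability is established for general smooth vector fields, without symmetry, analyticity or separation of variables.

\subsection{Main results}
For $I=(j_1,\dots,j_l)$, we set $|I|=l$ and $X_I=[X_{j_1},[\dots,X_{j_l}]]$. We let $p_I(x,\xi)=\langle\xi,X_I(x)\rangle$, and we denote by $\D^l_x$ the span of the $X_I(x)$ with $|I|\leq l$. A covector $\rho_0=(x_0,\xi_0)$ has \emph{order} $k$ if $\xi_0$ annihilates $\D^{k-1}_{x_0}$ but not $\D^k_{x_0}$.

\begin{definition}\label{d:reg}
A covector $\rho_0$ of order $k\geq2$ is \emph{regular} if there are functions $q_i=p_{I_i}$, $1\leq i\leq d$, of \emph{weights} $w_i=|I_i|<k$ and with independent differentials at $\rho_0$, such that near $\rho_0$
\[
p_I\in J^{k-|I|}\qquad\text{for all }|I|<k.
\]
Here $\nu_i=k-w_i$, and $J^\nu$ is the ideal of smooth functions generated by the monomials $q^\alpha$ with $\nu(\alpha):=\sum\alpha_i\nu_i\geq\nu$. For $\nu\leq0$, $J^\nu$ contains all functions.
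\end{definition}

Near a regular covector, the covectors of order $k$ form the manifold $\Sigma=\{q=0\}$. Let $F^w$ be the span of the $dq_i(\rho_0)$ with $w_i\leq w$. On $F^{k-1}$ we consider the skew-symmetric form $\Omega(dq_i,dq_j)=\{q_i,q_j\}(\rho_0)$.

If $\D^1,\dots,\D^{k-1}$ have constant rank near $x_0$, every covector of order $k$ above $x_0$ is regular. In that case
\begin{equation}\label{e:equireg}
F^w\simeq\D^w_{x_0},\qquad\Omega(X,X')=\langle\xi_0,[X,X']\rangle ,
\end{equation}
so these objects depend only on the distribution $\D^1$.

For $1\leq w<k$, we set $w^*=k-w$ if $2w<k$, and $w^*=\min(w+1,k-1)$ otherwise. For an integer $2\leq\kappa\leq k$, our nondegeneracy condition is
\begin{equation}\tag{N$_\kappa$}
\Omega(v,F^{w^*})\neq\{0\}\qquad\text{for all }w<\kappa\text{ and all }v\in F^w\setminus F^{w-1}.
\end{equation}
For $k\leq4$, (N$_k$) says exactly that $\Sigma$ is symplectic at $\rho_0$.

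\begin{thm}\label{t:general}
Let $\rho_0=(x_0,\xi_0)$ be a regular covector of order $k$ satisfying {\rm(N$_\kappa$)}. Let $U$ be a neighborhood of $x_0$ and let $\omega\subset M\setminus U$. Then:
\begin{enumerate}
\item along a sequence $h\to0$, there are $v_h\in C_c^\infty(U)$ such that $\|v_h\|=1$ and $\|(h^2\Delta+1)v_h\|\leq Ch^\kappa$;
\item if $2s=\kappa$, then $T_{\inf}>0$;
\item if $2s<\kappa$, then \eqref{e:schrod} is not observable from $\omega$ in any time.
\end{enumerate}
\end{thm}

\begin{remark}
For the fields $\partial_x$ and $x^\gamma\partial_y$, with $\gamma\geq1$ an integer, take $q_1=\xi$ and $q_2=\gamma!\,x\eta$. Then (N$_k$) holds with $k=\gamma+1$, and we recover the negative part of \cite{LS} for all real $s$.

Some hypothesis is needed. If $\Delta=\Delta'+\partial_y^2$ on $M'\times\mathbb T$ and $s=1$, one-dimensional observability gives $T_{\inf}=0$ for $\omega=M'\times(a,b)$, whatever the step of $\Delta'$.
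\end{remark}

Our second result shows that the hypothesis is generic. Let $\f=\bigoplus\f_j$ be the free Lie algebra on $r\geq2$ generators, and set $d_j=\dim\f_j$ and $n_j=d_1+\dots+d_j$. At a generic point, a generic distribution of rank $r$ in dimension $n$ has the step $k$ determined by $n_{k-1}<n\leq n_k$.

\begin{thm}\label{t:generic}
Let $n=\dim M$ satisfy $n_{k-1}<n\leq n_k$, with $k\geq3$ and $(r,k)\notin\{(2,3),(2,4)\}$. Set $\kappa=k$ if $n_{k-1}$ is even, and $\kappa=k-1$ otherwise. There is a residual set of rank $r$ distributions on $M$, in the $C^\infty$ topology, with the following property. For every sub-Laplacian whose vector fields span such a distribution, the conclusions of Theorem \ref{t:general} hold for every non-empty open set $U$.
\end{thm}

In particular, for these distributions and for any metric and density, the Schr\"odinger equation ($s=1$) is not observable from any non-dense set in any time. This applies if $r=2$ and $n\geq9$, if $r=3$ and $n\geq7$, and if $r\geq4$ and $n>n_3$.

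We turn to positive results. Let $G$ be a Carnot group of step $k\geq2$, with Lie algebra $\g=\g_1\oplus\dots\oplus\g_k$, Haar measure, and dilations $\delta_\lambda$. Let $Y$ be the vector field generating $\delta_{e^t}$. Given a basis $(\widehat X_i)$ of $\g_1$, we consider
\begin{equation}\label{e:metric}
\Delta=\sum_{i,j}\widehat X_i\,\ma_{ij}\,\widehat X_j,\qquad 2\ma-Y\ma>0 ,
\end{equation}
where $\ma$ is a smooth real positive definite matrix which is constant outside a compact set. The inequality is a non-trapping condition. It holds for constant $\ma$, which is the left-invariant case, and for small perturbations.

For $\ell\in\g_k^*\setminus\{0\}$, let $m(\ell)\leq k$ be the least $j$ such that $\ell([V,\g_{k-j}])=0$ for some $V\in\g_j\setminus\{0\}$, with $\g_0=0$. We set $m=\max_\ell m(\ell)$.

\begin{thm}\label{t:carnot}
Let $K\subset G$ be compact with non-empty interior, and let $\omega=G\setminus K$. Assume either that $m=k$, or that $\ma$ is constant and $2m>k$. Then:
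\begin{enumerate}
\item if $2s>k$, then $T_{\inf}=0$;
\item if $2s=k$, then $0<T_{\inf}<+\infty$;
\item if $2s<k$, then $T_{\inf}=+\infty$.
\end{enumerate}
Moreover, Point (1) and the finiteness in Point (2) hold on every Carnot group. If $\ma$ is constant, then $T_{\inf}=+\infty$ whenever $2s<\min(k,2m)$.
\end{thm}

We finally compute the critical time when $\ma$ is constant and $\g_k=\R Z$. We normalize $Z$ by
\begin{equation}\label{e:normZ}
\|Z(-\Delta)^{-k/2}\|_{L^2\to L^2}=1 .
\end{equation}
Thus vertical lengths are measured with the best constant in the subelliptic estimate. For $A\subset G$, let $L(A)$ be the supremum of the $L$ such that $A$ contains a vertical segment $\{g\exp(tZ):0\leq t\leq L\}$.

Define the height $z:G\to\R$ by $Y=kzZ$ modulo left-invariant fields of the lower layers. Since $[Z,Y]=kZ$, we have $Zz=1$. Let $\ell\in\g^*$ vanish on the lower layers, with $\ell(Z)=1$, and let $G_\ell$ be its coadjoint stabilizer. We denote by $L'(K)$ the supremum of the lengths of the intervals contained in one of the sets $z(K\cap gG_\ell)$, $g\in G$.

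\begin{thm}\label{t:time}
In the setting of Theorem \ref{t:carnot}, assume that $\ma$ is constant, $\dim\g_k=1$, $2m>k$ and $2s=k$. Then
\[
L(\mathring K)\leq T_{\inf}\leq L'(K).
\]
In particular, if $m=k$, then $G_\ell=\exp(\R Z)$ and $L(\mathring K)\leq T_{\inf}\leq L(K)$.
\end{thm}

Here are some comments on these statements.
\begin{itemize}
\item The two bounds in Theorem \ref{t:time} agree for every slab $K$, obtained by imposing $|z|\leq L/2$ above a closed ball of $G/\exp(\R Z)$. Then $T_{\inf}=L$. For $m=k$ and arbitrary $K$, they differ only through segments which graze $\partial K$, as in the usual geometric control condition.
\item The case $m=k$ is that of groups with representations which are square-integrable modulo the center. It occurs in every step $k\geq3$. An example is the algebra with basis $X,V,Z,Y_j,Y_j'$ ($1\leq j<k$), first layer spanned by $X,Y_1,Y_1'$, and non-zero brackets
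\begin{gather*}
[X,Y_j]=Y_{j+1},\qquad [X,Y_j']=Y_{j+1}',\qquad[X,V]=Z,\\
[Y_j,Y'_{k-1-j}]=(-1)^jV,\qquad[Y_j,Y'_{k-j}]=(-1)^{j+1}jZ .
\end{gather*}
Hence Theorem \ref{t:general} is sharp in every step.
\item Every free Carnot group except the one with $(r,k)=(2,3)$ satisfies $2m\geq k$, so its threshold is $s=k/2$. The inequality is strict if $k$ is odd or $d_{k/2}$ is even. See Remark \ref{r:free}.
\item By the resolvent criterion for observability \cite{Mi}, Theorem \ref{t:carnot} gives on every Carnot group, for small $h$,
\[
\|v\|\leq C\big(\|\one_\omega v\|+h^{-k}\|(h^2\Delta+1)v\|\big).
\]
This is the analogue of the resolvent estimate of \cite{LS}.
\item We do not prove positive results on compact manifolds, nor that $\kappa/2$ is the exact threshold in Theorem \ref{t:generic}. When $2m<k$, as for the Engel group, Theorem \ref{t:carnot} leaves the range $m\leq s<k/2$ open.
\end{itemize}

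Theorem \ref{t:general} also limits the decay of damped waves. Set $\mathsf E(v,w)=\sum_j\|X_jv\|^2+\|w\|^2$.

\begin{cor}\label{c:damped}
Under the assumptions of Theorem \ref{t:general}, let $b\in L^\infty(M)$ be non-negative and vanish on $U$. Suppose that all solutions of $(\partial_t^2-\Delta+b\partial_t)u=0$ with data $u_0,u_1\in C_c^\infty(M)$ satisfy
\[
\mathsf E(u(t),\partial_tu(t))^{1/2}\leq f(t)\,\mathsf E(u_1,\Delta u_0-bu_1)^{1/2}.
\]
Then $\limsup_{t\to+\infty}t^{1/(\kappa-1)}f(t)>0$.
\end{cor}

\subsection{Comments and sketch of proof}
Consider a state of energy $h^{-2}$ which oscillates at frequency $h^{-k}$ near $\rho_0$. On such a state, a symbol in $J^\nu$ has size $h^\nu$. The position moves at speed $h^{-1}$ when $s=1$, but most of this motion is an oscillation. We construct corrected positions $\sigma_l$ with $\{p_j,\sigma_l\}\in J^{\kappa-1}$, which therefore move at speed $O(h^{\kappa-2})$. No information on the spectrum of a model operator is needed, and this is what allows for arbitrary step and arbitrary metrics.

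The $\sigma_l$ are analogues of the guiding center of a charged particle, and of the normal form of \cite{CHT} in the contact case. The ideals $J^\nu$ form a weighting in the sense of Loizides and Meinrenken \cite{LM}, and a weighted normal form of order two appears in \cite{Me}. The manifold $\Sigma$ is one of the Poisson strata of Treves \cite{Tr}.

Section \ref{s:general} proves Theorem \ref{t:general}. Section \ref{s:generic} proves Theorem \ref{t:generic} by counting dimensions in the free Lie algebra; related ranks were computed in steps two and three in \cite{BD}.

Section \ref{s:obs} contains the positive results. As in \cite{LS}, they come from a commutator with dilations; see also \cite{Ma,HS} for the use of dilations on graded groups and in observability. Section \ref{s:nonobs} contains the negative results on Carnot groups. There $\Sigma$ need not be symplectic, and we work instead at the edge of the joint spectrum of $\Delta$ and the center. Corollary \ref{c:damped} is proved in the Appendix.

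\section{Proof of Theorem \ref{t:general}}\label{s:general}

\subsection{A normal form along $\Sigma$}
The bracket $\{p_I,p_{I'}\}$ is a linear combination of the $p_{I''}$ with $|I''|=|I|+|I'|$. Hence
\begin{equation}\label{e:poisson}
\{q_i,q_j\}\in J^{\nu_i+\nu_j-k}.
\end{equation}
By the Leibniz rule, $\{J^\mu,J^\nu\}\subset J^{\mu+\nu-k}$. Also $\Omega(F^i,F^j)=0$ when $i+j<k$. Note that $F^w=\{df(\rho_0):f\in J^{k-w}\}$ depends only on the filtration $J$.

\begin{lemma}\label{l:open}
Condition {\rm(N$_\kappa$)} holds if and only if, for each $w<\kappa$, the map $F^w/F^{k-1-w^*}\to(F^{w^*})^*$ induced by $\Omega$ is injective. In particular it is an open condition on $\Sigma$.
\end{lemma}

\begin{proof}
Injectivity implies (N$_\kappa$) because $k-1-w^*\leq w-1$. Conversely, let $v\in F^u\setminus F^{u-1}$ with $k-w^*\leq u\leq w$. Then $u^*\leq w^*$, so (N$_\kappa$) gives $\Omega(v,F^{w^*})\neq\{0\}$.
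\end{proof}

\begin{prop}\label{p:normal}
There are a point of $\Sigma$, arbitrarily close to $\rho_0$, and coordinates $(\upsilon,\sigma)$ on $T^*M$ centered at this point, such that $\upsilon=0$ on $\Sigma$ and
\begin{equation}\label{e:slow}
\{p_j,\sigma_l\}\in J^{\kappa-1}\qquad\text{for all }j,l.
\end{equation}
\end{prop}

\begin{proof}
We split off canonical pairs one at a time. The induction applies to any germ of symplectic manifold $\mathcal N$ with independent weighted functions $q_i$ satisfying \eqref{e:poisson}, and satisfying (N$_\kappa$) at every point of $\Sigma$. Let $w$ be the smallest weight, and suppose that $w<\kappa$.

\emph{Step 1: choice of a pair.} After moving the base point slightly on $\Sigma$ and renumbering, we claim that $w_1=w$, that $\{q_1,q_2\}\neq0$, and that
\begin{equation}\label{e:star}
\{q_1,q_i\}\in J^{\nu_i-\nu_2}=J^{w_2-w_i}\qquad\text{for all }i.
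\end{equation}
There are three cases.
\begin{itemize}
\item Let $2w<k$, and take any $q_1$ of weight $w$. Then (N$_\kappa$) and \eqref{e:poisson} give a partner $q_2$ of weight $k-w$, and \eqref{e:star} is \eqref{e:poisson}.
\item Let $2w\geq k$, and suppose that two generators of weight $w$ have a non-zero bracket at points of $\Sigma$ arbitrarily close to the base point. We move to such a point and take these two generators. Then \eqref{e:star} is trivial.
\item Otherwise, all brackets of generators of weight $w$ vanish on $\Sigma$, so they belong to $J^1$. For any $q_1$ of weight $w$, (N$_\kappa$) gives a partner $q_2$ of weight $w+1$, and \eqref{e:star} holds.
\end{itemize}

\emph{Step 2: splitting.} Set $\eta=q_1$, and let $y$ solve $\{\eta,y\}=1$ with $y=0$ on $\{q_2=0\}$. Then $y$ is a non-vanishing multiple of $q_2$. As in the proof of Darboux's theorem, the commuting flows of $y$ and $\eta$ identify $\mathcal N$ with the symplectic product $\R^2_{y,\eta}\times\mathcal N'$, where $\mathcal N'=\{y=\eta=0\}$. In this product, $\{\eta,\cdot\}=\partial_y$. So \eqref{e:star} gives $\partial_yJ^\nu\subset J^{\nu-\nu_2}$ for all $\nu$.

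For a function $f$, let $f'$ be its restriction to $\mathcal N'$, viewed as a function independent of $(y,\eta)$. Let $\widetilde J$ be the filtration generated by $\eta$, $y$ and the $q_i'$, $i\geq3$, with the same weights as before. If $f\in J^\nu$, then $f'\in\widetilde J^\nu$. Taylor's formula gives, modulo the ideal generated by $\eta$ and $y^k$,
\[
q_i\equiv\sum_{l<k}\frac{y^l}{l!}(\partial_y^lq_i)',\qquad
q_i'\equiv\sum_{l<k}\frac{(-y)^l}{l!}\,\partial_y^lq_i .
\]
Since $\nu_1\geq\nu_i$, this ideal lies in both $J^{\nu_i}$ and $\widetilde J^{\nu_i}$. Since $\partial_y^lq_i\in J^{\nu_i-l\nu_2}$, we obtain $q_i\in\widetilde J^{\nu_i}$ and $q_i'\in J^{\nu_i}$. Therefore $\widetilde J=J$.

It follows that the $q_i'$, $i\geq3$, satisfy \eqref{e:poisson} on $\mathcal N'$. At each point of $\Sigma$, every $F^j$ is the sum of its intersections with two $\Omega$-orthogonal spaces, namely the span of $dy,d\eta$ and the span of the $dq_i'$. So the $q_i'$ also satisfy (N$_\kappa$), and we can iterate.

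\emph{Step 3: conclusion.} The process ends with a symplectic product $\R^{2e}_\upsilon\times\mathcal N_*$. The filtration $J$ is generated by the coordinates $\upsilon$ and by functions $c_i$ on $\mathcal N_*$ of weights at least $\kappa$, that is, with $\nu_i\leq k-\kappa$. Let $\sigma$ be any centered coordinates on $\mathcal N_*$. The derivation $\{\cdot,\sigma_l\}$ kills the $\upsilon$, and it lowers the order of each $c_i$ by at most $k-\kappa$. It thus maps $J^{k-1}$ into $J^{\kappa-1}$. Since $p_j\in J^{k-1}$, this proves \eqref{e:slow}.
\end{proof}

From now on, $\rho_0$ denotes the point given by Proposition \ref{p:normal}. We shrink $U$ to a relatively compact chart around its projection $x_0$. All symbols below are supported in a small neighborhood of $\rho_0$.

\subsection{A priori estimates}
For $0<h\leq1$, we set
\[
Q=-h^2\Delta,\qquad\hbar=h^k .
\]
A \emph{word} is a product $W=(hX_{j_1})\cdots(hX_{j_l})$. The estimates of Rothschild and Stein \cite[Theorems 16 and 18]{RS} give
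\[
\|X_{j_1}\cdots X_{j_l}u\|_{L^2(U)}\leq C\sum_{i\leq L}\|\Delta^iu\|\qquad(l\leq2L)
\]
on any relatively compact open set. Consequently, for every word $W$ of length $l$ and $L=\lceil l/2\rceil$,
\begin{equation}\label{e:RS}
\|Wu\|_{L^2(U)}\leq C_W\|(1+Q)^Lu\| .
\end{equation}
This is immediate for even $l$. For odd $l$, it follows from the cases $l\pm1$ by one integration by parts.

We use the standard semiclassical calculus \cite{Zw} with parameter $\hbar$. Let $\Psi$ be the class of $\hbar$-pseudodifferential operators with symbols rapidly decreasing in $\xi$, and with kernels supported in a fixed compact subset of $U\times U$. We choose a quantization $\Op$ with values in $\Psi$ which is self-adjoint on real symbols. Then
\begin{equation}\label{e:calc}
[X_j,\Op(b)]=\Op(\{p_j,b\})+O_\Psi(\hbar),\qquad
\Op(bq^\alpha)=h^{\nu(\alpha)}\Op(b)W_\alpha+O_\Psi(\hbar),
\end{equation}
where $W_\alpha$ is a fixed linear combination of words. Indeed $q_i$ is the symbol of $-i\hbar X_{I_i}=-ih^{\nu_i}h^{w_i}X_{I_i}$.

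\begin{lemma}\label{l:calc}
Let $B\in\Psi$, let $W$ be a word, and let $u$ be a unit vector whose $Q$-spectrum lies in a fixed interval $[0,R]$.
\begin{enumerate}
\item For $\psi\in C_c^\infty(\R)$, $\|[\psi(Q),B]\|=O(h)$.
\item $\|BWu\|\leq C_{W,R}\|Bu\|+O(h)$, where $C_{W,R}$ does not depend on $B$.
\item If $f\in J^\nu$ has compact support and $0\leq\nu\leq k$, then $\|\Op(f)Wu\|=O(h^\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[X_j,B]\in\Psi$, the commutators $[W,B]$ and $[(1+Q)^L,B]$ are finite sums of terms $hB'W'$, where $B'\in\Psi$ and $W'$ is a word. In particular $[Q,B](1+Q)^{-1}=O(h)$ by \eqref{e:RS}. The Helffer-Sj\"ostrand formula then gives (1).

Next, \eqref{e:RS} yields
\[
\|BWu\|\leq C_W\|(1+Q)^LBu\|+O(h)\leq C_W\|B(1+Q)^Lu\|+O(h).
\]
We have $(1+Q)^Lu=\psi_1(Q)u$ for some $\psi_1\in C_c^\infty(\R)$, so (2) follows from (1). Finally, (3) follows from \eqref{e:calc} and \eqref{e:RS}.
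\end{proof}

\subsection{Concentrated initial data}

\begin{lemma}\label{l:data}
There are a compact set $I_0\subset(0,+\infty)$ and, for small $h$, unit vectors $u_h$ with $Q$-spectrum in $I_0$, such that $\Op(b)u_h=b(\rho_0)u_h+o(1)$ for every symbol $b$.
\end{lemma}

\begin{proof}
We take privileged coordinates at $x_0$, with weights $m_i$, see \cite{Be}. They have two properties. The Taylor series of $X_jx_i$ contains only monomials of weighted degree at least $m_i-1$. The space $\D^{k-1}_{x_0}$ is spanned by the $\partial_i$ with $m_i<k$, so $\xi_0\cdot x$ involves only coordinates with $m_i\geq k$.

Set $m_i'=\min(m_i,k-1)$, fix $\chi\in C_c^\infty(\R^n)\setminus\{0\}$, and let
\[
w_h(x)=c_he^{i\xi_0\cdot x/\hbar}\chi(h^{-m_1'}x_1,\dots,h^{-m_n'}x_n),\qquad\|w_h\|=1 .
\]
On the support of $w_h$, we have $X_jx_i=O(h^{\min(m_i,k)-1})$. Hence $\|hX_jw_h\|\leq C$, and the mass of $w_h$ in $\{Q\geq R\}$ is $O(1/R)$.

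The scales $h^{m_i'}$ tend to zero and are much larger than $\hbar$. Hence $\Op(b)w_h=b(\rho_0)w_h+o(1)$. For the same reason, $\hbar X_Iw_h=ip_I(\rho_0)w_h+o(1)$.

Choose $|I|=k$ with $p_I(\rho_0)\neq0$, and let $\Pi_\eps=\one_{[0,\eps]}(Q)$. Estimate \eqref{e:RS}, with $h/\sqrt\eps$ in place of $h$, gives $\|\one_U\hbar X_I\Pi_\eps\|\leq C\eps^{k/2}$. Taking adjoints, we get $\limsup\|\Pi_\eps w_h\|\leq C\eps^{k/2}$.

There is therefore $\psi\in C_c^\infty((0,+\infty))$ with $\|\psi(Q)w_h\|\geq1/2$. By Lemma \ref{l:calc}(1), we can take $u_h=\psi(Q)w_h/\|\psi(Q)w_h\|$.
\end{proof}

\subsection{Finite speed of propagation}
We set $H=h^{-\kappa}Q$.

\begin{prop}\label{p:speed}
There are $A\in\Psi$ and $\tau_0>0$ such that
\begin{gather}
\sup_{|\tau|\leq\tau_0}\|(1-A)e^{-i\tau H}u_h\|\underset{h\to0}{\longrightarrow}0,\label{e:speed}\\
\|[Q,A]\one_{I_0}(Q)\|=O(h^\kappa).\label{e:comm}
\end{gather}
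\end{prop}

\begin{proof}
Let $\theta(\upsilon)$ and $\theta_1(\upsilon)$ be cutoffs with small supports and values in $[0,1]$. We require that $\theta=1$ near $0$ and $\theta_1=1$ on $\supp\theta$. For a small $\eps>0$, let $g$ equal $1$ on $(-\infty,\eps]$ and $0$ on $[2\eps,+\infty)$, with $g'=-\beta^2$ and $\beta$ smooth and real. For a constant $C_0$ to be chosen and $0\leq\tau\leq\tau_0:=\eps/C_0$, set
\[
a_\tau=\theta^2g(|\sigma|^2-C_0\tau),\qquad b_\tau=\theta\beta(|\sigma|^2-C_0\tau),\qquad a=\theta_1g(|\sigma|^2-2\eps).
\]
Let $A_\tau$, $B_\tau$ and $A$ be their quantizations, and let $u=e^{-i\tau H}u_h$. Since $\partial_\tau a_\tau=C_0b_\tau^2$,
\begin{equation}\label{e:deriv}
\frac d{d\tau}\langle A_\tau u,u\rangle\geq C_0\|B_\tau u\|^2-2h^{1-\kappa}\sum_j\big|\langle[X_j,A_\tau]u,hX_ju\rangle\big|-O(\hbar).
\end{equation}

By \eqref{e:slow}, we can write $\{p_j,|\sigma|^2\}=\sum_\alpha f_{j\alpha}q^\alpha$ on the supports of our symbols. Here $\nu(\alpha)\geq\kappa-1$, and the $f_{j\alpha}$ have compact support and do not depend on $C_0$. Thus
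\[
\{p_j,a_\tau\}=-b_\tau^2\sum_\alpha f_{j\alpha}q^\alpha+g(|\sigma|^2-C_0\tau)\{p_j,\theta^2\}.
\]
The last term vanishes near $\Sigma$, so it belongs to $J^k$. By \eqref{e:calc} and Lemma \ref{l:calc}(3),
\[
[X_j,A_\tau]u=-\sum_\alpha h^{\nu(\alpha)}B_\tau\Op(f_{j\alpha})B_\tau W_\alpha u+O(h^k).
\]
By Lemma \ref{l:calc}(2), the second term on the right of \eqref{e:deriv} is therefore bounded in absolute value by
\[
C\sum_{j,\alpha}\|B_\tau W_\alpha u\|\,\|B_\tau hX_ju\|+O(h)\leq C_1\|B_\tau u\|^2+O(h),
\]
where $C_1$ does not depend on $C_0$. We choose $C_0>C_1$. Since $a_0(\rho_0)=1$, we obtain $\langle A_\tau u,u\rangle\geq1-o(1)$ uniformly on $[0,\tau_0]$.

Now $(1-a)^2\leq1-a_\tau$, so the sharp G{\aa}rding inequality gives \eqref{e:speed} for $\tau\geq0$. Negative times are handled in the same way.

For \eqref{e:comm}, note that $\{p_j,a\}\in J^{\kappa-1}$, and hence $\{p_j,\{p_j,a\}\}\in J^{\kappa-2}$. We write
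\[
[Q,A]=h^2\sum_j\Big([X_j^*,[X_j,A]]+[X_j,A]X_j^*+[X_j^*,A]X_j\Big).
\]
Since $X_j^*=-X_j-\operatorname{div}X_j$, we have $[X_j^*,A]=-[X_j,A]+O_\Psi(\hbar)$. By \eqref{e:calc} and Lemma \ref{l:calc}(3), each term in the sum is $O(h^{\kappa-2})$ on the range of $\one_{I_0}(Q)$.
\end{proof}

\subsection{End of the proof}
We pass from $Q$ to its powers by localizing in energy. Let $H$ be any self-adjoint operator, $S$ a bounded operator, and $\chi$ a Schwartz function with $\|\chi\|_{L^2}=1$. Plancherel's formula gives
\begin{equation}\label{e:planch}
\int_\R\|S\chi(H-E)u\|^2dE=\frac1{2\pi}\int_\R|\widehat\chi(\tau)|^2\|Se^{i\tau H}u\|^2d\tau .
\end{equation}

We take $\widehat\chi$ supported in $(-\tau_0/2,\tau_0/2)$, and set $v_E=\chi(H-E)u_h$. Let $I_1\subset(0,+\infty)$ be a compact neighborhood of $I_0$. The spectral theorem, \eqref{e:planch} and \eqref{e:speed} give
\begin{gather*}
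\int_{h^\kappa E\in I_1}\|v_E\|^2dE\to1,\qquad\int_\R\|(H-E)^2v_E\|^2dE\leq C,\\
\int_\R\int_{|\tau|\leq\tau_0/2}\|(1-A)e^{-i\tau H}v_E\|^2d\tau\,dE\to0 .
\end{gather*}
By Markov's inequality, we can choose $E$ with $\mu:=h^\kappa E\in I_1$ and $v_E\neq0$, such that $v=v_E/\|v_E\|$ satisfies
\begin{equation}\label{e:v}
\|(H-E)^2v\|\leq C,\qquad\sup_{|\tau|\leq\tau_0/2}\|(1-A)e^{-i\tau H}v\|\to0 .
\end{equation}
The second statement is first obtained in $L^2(d\tau)$. It is uniform because $\tau\mapsto e^{-i\tau(H-E)}v$ is uniformly Lipschitz.

The function $Av$ belongs to $C_c^\infty(U)$, and its norm tends to $1$. By \eqref{e:comm} and \eqref{e:v}, $(Q-\mu)Av=O(h^\kappa)$. Replacing $h$ by $h/\sqrt\mu$ gives Point (1).

Let now $2s\leq\kappa$. On $I_0$, we have $\lambda^s=\mu^s+s\mu^{s-1}(\lambda-\mu)+O((\lambda-\mu)^2)$. Hence, for a real phase $\vartheta(t)$,
\[
e^{-it(-\Delta)^s}v=e^{i\vartheta(t)}e^{-i\tau H}v+O(th^{2\kappa-2s}),\qquad\tau=s\mu^{s-1}h^{\kappa-2s}t .
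\]
Since $\one_\omega A=0$, \eqref{e:v} shows that $\one_\omega e^{-it(-\Delta)^s}v\to0$ uniformly as long as $|\tau|\leq\tau_0/2$. This covers a fixed time interval if $2s=\kappa$, and every bounded interval if $2s<\kappa$. Points (2) and (3) follow. \qed

\section{Proof of Theorem \ref{t:generic}}\label{s:generic}

\subsection{A dimension count in the free Lie algebra}
By the Shirshov-Witt theorem \cite{Re}, two homogeneous elements of $\f$ commute only if they are linearly dependent.

For $j\geq2$, the map $\operatorname{ad}X_1:\f_j\to\f_{j+1}$ is thus injective. Its image does not contain $(\operatorname{ad}X_2)^jX_1$, so $d_j<d_{j+1}$. The first values of $d_j$ are $2,1,2,3$ for $r=2$, and $d_1\leq d_2$ for $r\geq3$.

Let $F^w=\f_1\oplus\dots\oplus\f_w$ and $\Lambda=(\f_k\oplus\dots\oplus\f_{2k-2})^*$. We extend each $\lambda\in\Lambda$ by zero on the other layers, and set $\Omega_\lambda(v,v')=\lambda([v,v'])$ on $F^{k-1}$.

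\begin{lemma}\label{l:count}
Under the assumptions of Theorem \ref{t:generic}, $\Omega_\lambda$ satisfies {\rm(N$_\kappa$)} for almost every $\lambda$.
\end{lemma}

\begin{proof}
Fix $w<k$ and $v\in F^w\setminus F^{w-1}$. Consider the map sending $v'\in F^{w^*}$ to the part of $[v,v']$ of degree at least $k$. If $v'$ has degree at least $k-w$, the top component of $[v,v']$ vanishes only if the top components of $v$ and $v'$ are proportional. So the kernel of this map is $F^{k-1-w}+\R v$. Call $R_w$ its rank.

The condition $\Omega_\lambda(v,F^{w^*})=0$ defines a subspace of $\Lambda$ of codimension $R_w$. It depends only on the class of $v$ in the projective space of $F^w/F^{k-1-w^*}$, whose dimension we call $P_w$. The bad pairs $([v],\lambda)$ therefore form a manifold of dimension $\dim\Lambda-(R_w-P_w)$. We compute
\[
R_w-P_w=\begin{cases}
d_{k-w}-d_w+1&\text{if }2w<k,\\
d_{w+1}-d_{k-1-w}&\text{if }k\leq2w\leq2k-4,\\
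0&\text{if }w=k-1.
\end{cases}
\]
The first number is positive unless $(r,k)=(2,3)$. The second is positive unless $(r,k)=(2,4)$. By Sard's theorem, (N$_{k-1}$) holds for almost every $\lambda$.

For $w=k-1$, Sard's theorem shows that for almost every $\lambda$ the set of bad $[v]$ is discrete. The kernel of $\Omega_\lambda$ meets $F^{k-2}$ trivially, so it has dimension at most one. If $n_{k-1}$ is even, this kernel has even dimension. It is then zero, and (N$_k$) holds.
\end{proof}

\begin{remark}\label{r:free}
The case $2w<k$ involves only the restriction $\ell$ of $\lambda$ to $\f_k$. It shows that $2m\geq k$ for the free Carnot group, unless $(r,k)=(2,3)$. For even $k$, the same count on $\f_{k/2}$ shows that the form $\ell([\cdot,\cdot])$ generically has a kernel of dimension at most one there. Hence $2m>k$ if $d_{k/2}$ is even.
\end{remark}

\subsection{From the free Lie algebra to generic jets}
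Fix $\lambda$ as in Lemma \ref{l:count}, and let $\mathbb F$ be the free nilpotent group of step $2k-2$. In its Lie algebra, $\f_k\oplus\dots\oplus\f_{2k-2}$ is abelian. Choose in it a subspace $\mathfrak h\subset\ker\lambda$ of codimension $n-n_{k-1}$. It is a subalgebra.

The generators induce $r$ vector fields on $\exp(\mathfrak h)\backslash\mathbb F\simeq\R^n$. At the origin, the brackets $X_{v_1},\dots,X_{v_{n_{k-1}}}$ associated with a graded basis of $F^{k-1}$ are independent. Moreover, $\lambda$ defines a covector $\xi_0$ for which the form \eqref{e:equireg} is $\Omega_\lambda$.

Complete these brackets to a basis of $\ker\xi_0$ by fixed vectors $e_i$. For arbitrary vector fields $X_1,\dots,X_r$ near $0\in\R^n$, set
\[
\xi=\det\big(X_{v_1}(0),\dots,X_{v_{n_{k-1}}}(0),e_1,\dots,e_{n-n_{k-1}-1},\,\cdot\,\big).
\]
This covector depends polynomially on the jet of the fields at $0$. If $\xi\neq0$, then $\D^1,\dots,\D^{k-1}$ have constant rank near $0$, and $\xi$ annihilates $\D^{k-1}_0$.

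By Lemma \ref{l:open}, (N$_\kappa$) at $\xi$ is a maximal rank condition on matrices which are polynomial in a finite jet. It holds for the example above, hence for an open and dense set of jets. The case $w=1$ of this condition shows that $\xi$ has order exactly $k$.

Let $(x_i)$ be a dense sequence in $M$. For each $i$, the distributions which admit a regular covector of order $k$ satisfying (N$_\kappa$) above $x_i$ thus contain an open and dense set. The intersection of these sets is residual. By \eqref{e:equireg}, the condition does not depend on the fields chosen to span the distribution. Theorem \ref{t:general} then applies in every open set. \qed

\section{Theorems \ref{t:carnot} and \ref{t:time}: proofs of observability}\label{s:obs}

Let $\Delta$ be as in \eqref{e:metric}, and set $P=(-\Delta)^s$ and $\nabla=(\widehat X_i)_i$. Let $D_\lambda$ be the unitary dilation $u\mapsto c_\lambda\,u\circ\delta_\lambda$. Since $\nabla D_\lambda=\lambda D_\lambda\nabla$, we have for $u\in D(\Delta)$ and $\lambda=e^\eps$
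\begin{equation}\label{e:virial}
\begin{aligned}
\langle D_\lambda\Delta u,u\rangle-\langle D_\lambda u,\Delta u\rangle
&=\big\langle D_\lambda(\lambda\,\ma\circ\delta_{1/\lambda}-\lambda^{-1}\ma)\nabla u,\nabla u\big\rangle\\
&=\eps\big\langle D_\lambda(2\ma-Y\ma)\nabla u,\nabla u\big\rangle+O(\eps^2)\|\nabla u\|^2 .
\end{aligned}
\end{equation}
The left side vanishes for an eigenfunction. Dividing by $\eps$ and letting $\eps\to0$, we see that $\Delta$ has no eigenfunction in $L^2(G)$.

\subsection{Reduction to narrow spectral windows}
A \emph{trapped sequence of length $T'$} is a sequence of unit vectors $v_n$ with the following two properties:
\begin{itemize}
\item the $P$-spectrum of $v_n$ lies within distance $E_n^{1/4}$ of some $E_n\to+\infty$;
\item $v_n(t)=e^{-itP}v_n$ satisfies $\one_\omega v_n(t)\to0$ for all $t$ in a set $\mathcal I\subset(0,T')$ of full measure.
\end{itemize}

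\begin{lemma}\label{l:reduc}
If there is no trapped sequence of length $T'$, then \eqref{e:obs} holds for every $T>T'$.
\end{lemma}

\begin{proof}
Let $T''>T'$. We first show that there are no unit vectors $u_n\rightharpoonup0$ such that $\int_0^{T''}\|\one_\omega e^{-itP}u_n\|^2dt\to0$.

Suppose that such vectors exist. For $\psi\in C_c^\infty(\R)$, the operator $\psi(P)\one_K$ is compact by subellipticity. Averaging in $t$ the inequality
\[
\|\psi(P)u_n\|\leq\|\psi(P)\one_Ke^{-itP}u_n\|+C\|\one_\omega e^{-itP}u_n\|,
\]
we get $\psi(P)u_n\to0$. So there are $R_n\to+\infty$ with $\one_{[0,2R_n]}(P)u_n\to0$.

Set $W_n=R_n^{1/4}$ and $v_{n,E}=\chi(P/W_n-E)u_n$, where $\chi\in C_c^\infty((-1,1))$ is normalized in $L^2$. Then $\int_{EW_n\geq R_n}\|v_{n,E}\|^2dE\to1$. With $\delta=(T''-T')/2$, identity \eqref{e:planch} gives
\[
\int_\R\int_\delta^{\delta+T'}\|\one_\omega e^{-itP}v_{n,E}\|^2dt\,dE\leq\int_0^{T''}\|\one_\omega e^{-itP}u_n\|^2dt+T'\int_{|\tau|>\delta W_n}|\widehat\chi|^2d\tau\to0 .
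\]
We choose $E$ by Markov's inequality, normalize, translate in time, and extract a subsequence. This yields a trapped sequence of length $T'$, which is a contradiction.

We conclude as in \cite{BLR}. Let $\mathcal N_{T''}$ be the space of data whose solution vanishes on $(0,T'')\times\omega$. By the above, it contains no infinite orthonormal sequence, so it is finite-dimensional.

Choose $T''\in(T',T)$ near which its dimension is constant. For small $\delta>0$, $e^{-i\delta P}$ maps $\mathcal N_{T''}$ into $\mathcal N_{T''-\delta}=\mathcal N_{T''}$. Since $P$ has no eigenfunction, $\mathcal N_{T''}=\{0\}$, and so $\mathcal N_T=\{0\}$. A sequence of unit vectors contradicting \eqref{e:obs} would then tend weakly to zero, which we have excluded.
\end{proof}

For a trapped sequence, we set $h=E_n^{-1/(2s)}$, $Q=-h^2\Delta$ and $\hbar=h^k$. On the spectrum of $v_n$ we have $Q=1+O(E_n^{-3/4})$. Hence
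\begin{equation}\label{e:lin}
Pv_n(t)=E_nv_n(t)+sE_n(Q-1)v_n(t)+O(E_n^{-1/2}).
\end{equation}

\subsection{Observability for $2s\geq k$}
Let $(v_n)$ be a trapped sequence of length $T'$. Set $\varsigma=0$ if $2s>k$, and $\varsigma=1$ if $2s=k$. Fix $\theta>0$ and take $\lambda=e^{\theta/E_n}$.

Let $\chi\in C_c^\infty(G)$ equal $1$ near $K$. For $t\in\mathcal I$, let $f_n$ denote either $v_n(t)$ or $h\nabla v_n(t)$. Then $(1-\chi)f_n\to0$; for the gradient, this follows from an integration by parts.

On $\supp\chi$, the field $Y$ is a combination of brackets of length at most $k$. So \eqref{e:RS} gives $\|Y(\chi f_n)\|\leq Ch^{-k}$. Since $E_n^{-1}=h^{2s}$, we obtain
\begin{equation}\label{e:near}
\limsup_n\|(D_\lambda^{\pm1}-1)f_n\|\leq C\theta\varsigma ,
\end{equation}
where $C$ does not depend on $\theta$, on $t$ or on the sequence.

Let $\Phi_n(t)=\langle D_\lambda v_n(t),v_n(t)\rangle$. By \eqref{e:lin} and \eqref{e:virial}, uniformly in $t$,
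\[
\Phi_n'(t)=is\theta\big\langle D_\lambda(2\ma-Y\ma)h\nabla v_n(t),h\nabla v_n(t)\big\rangle+o(1).
\]
This is bounded. By \eqref{e:metric} and \eqref{e:near}, there is $c>0$ such that, for $t\in\mathcal I$,
\[
\liminf_n\operatorname{Im}\Phi_n'(t)\geq s\theta(c-C\theta\varsigma),\qquad\limsup_n|\Phi_n(t)-1|\leq C\theta\varsigma .
\]
We integrate between two points of $\mathcal I$ and apply Fatou's lemma. This gives $s(c-C\theta\varsigma)T'\leq2C\varsigma$. Letting $\theta\to0$, we find $scT'\leq2C\varsigma$.

By Lemma \ref{l:reduc}, $T_{\inf}=0$ if $2s>k$, and $T_{\inf}\leq2C/(sc)$ if $2s=k$.

\subsection{The upper bound in Theorem \ref{t:time}}
Now $\ma$ is constant and $2s=k$, so $\hbar=1/E_n$. By Lemma \ref{l:reduc}, it suffices to show that the length $T'$ of a trapped sequence is at most $L'(K)$.

Let $t\in\mathcal I$. The sequence $v_n(t)$ concentrates on $K$. By \eqref{e:RS}, $\hbar X_Iv_n(t)$ is locally $O(h)$ for $|I|<k$. By \eqref{e:normZ}, $\|(\hbar Z)^lv_n(t)\|\leq1+o(1)$ for every $l$. Any $\hbar$-semiclassical measure $\mu_t$ of $v_n(t)$ is therefore a probability measure on the compact set
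\[
\mathcal S=\{(g,\zeta\ell):g\in K,\ |\zeta|\leq1\},
\]
where $T^*G$ is trivialized by left translations.

For $V\in\g$, let $\widetilde p(V)$ be the symbol of the right-invariant field generated by $V$. Let $p_Y$ be the symbol of $Y$. On $\mathcal S$,
\begin{equation}\label{e:moments}
\widetilde p(V)=\zeta\,\ell(\operatorname{Ad}_{g^{-1}}V),\qquad p_Y=k\zeta z(g).
\end{equation}

For $V\in\g$ and $\theta\in\R$, set $L_Vu(g)=u(\exp(\hbar V)g)$ and $S=L_VD_{e^{\theta\hbar}}$. On compact subsets of phase space, $S$ is an $\hbar$-pseudodifferential operator with principal symbol $e^{i(\widetilde p(V)+\theta p_Y)}$. So, along the subsequence defining $\mu_t$,
\[
\langle Sv_n(t),v_n(t)\rangle\to\int e^{i(\widetilde p(V)+\theta p_Y)}d\mu_t .
\]
On the other hand, $P$ is left-invariant and homogeneous of degree $k$. Hence $e^{itP}Se^{-itP}=S\exp\big(it(e^{k\theta\hbar}-1)P\big)$, and
\[
\langle Sv_n(t),v_n(t)\rangle=e^{ik\theta(t-t_0)}\langle Sv_n(t_0),v_n(t_0)\rangle+o(1).
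\]

Fix $t_0\in\mathcal I$ and a subsequence defining $\mu_{t_0}$. For each $t\in\mathcal I$, define $\mu_t$ along a further subsequence. The law of $(\widetilde p,p_Y)$ under $\mu_t$ is then the translate by $(0,k(t-t_0))$ of its law under $\mu_{t_0}$.

Take a point $(\pi_0,y_0)$ in the support of the latter. Since $\mathcal S$ is compact, for every $t\in[0,T']$ there is $(g_t,\zeta_t\ell)\in\mathcal S$ at which
\[
\widetilde p=\pi_0,\qquad p_Y=y_0+k(t-t_0).
\]
By \eqref{e:moments}, $\zeta_t=\pi_0(Z)=:\zeta$ is constant. It is non-zero because $p_Y$ varies. So all the $g_t$ lie in a single coset of $G_\ell$. The heights $z(g_t)$ cover an interval of length $T'/|\zeta|\geq T'$. Hence $T'\leq L'(K)$.

If $m=k$, the Lie algebra of the connected group $G_\ell$ is $\R Z$. Since $Zz=1$, we then have $L'(K)=L(K)$.

\section{Theorems \ref{t:carnot} and \ref{t:time}: proofs of non-observability}\label{s:nonobs}

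Suppose first that $m(\ell)=k$ for some $\ell$. Above any point of $G$, the left translate of $\ell$ is a regular covector of order $k$. It satisfies (N$_k$), because $k-w\leq w^*$. So Theorem \ref{t:general} gives the negative part of Theorem \ref{t:carnot} for every $\ma$.

In the rest of this section $\ma$ is constant, and we choose the basis of $\g_1$ so that $\Delta=\sum X_j^2$. We use the global form of the subelliptic estimates \cite{Fo}: for $l\leq2L$,
\[
\|X_{j_1}\cdots X_{j_l}u\|\leq C\|(1-\Delta)^Lu\| .
\]
Let $\mathcal J\subset[0,+\infty)\times\g_k^*$ be the joint spectrum of $-\Delta$ and of the central operators $-iZ$, $Z\in\g_k$. It is closed and invariant under $(\lambda,\zeta)\mapsto(t^2\lambda,\pm t^k\zeta)$. By scaling, $|\zeta|\leq C\lambda^{k/2}$ on $\mathcal J$.

If \eqref{e:obs} holds, it also holds for functions with values in a separable Hilbert space. We shall contradict this vector-valued version.

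\subsection{Wave packets at the edge of the joint spectrum}

\begin{prop}\label{p:packet}
Let $(E,\ell)\in\mathcal J$ with $\ell\neq0$ and $m(\ell)=m$. Let $\mathcal E:\g_k^*\to\R$ be smooth with bounded second derivatives, and suppose that $\mathcal E(\ell)=E$ and that $\lambda\geq\mathcal E(\zeta)$ on $\mathcal J$. Set $Z_*=sE^{s-1}d\mathcal E(\ell)\in\g_k$.

If $2s\leq k$ and $s<m$, there are normalized vector-valued data $u_h$ such that, as $h\to0$, $|u_h|^2$ concentrates at the identity and
\[
e^{-itP}u_h=e^{-ith^{-2s}E^s}e^{ith^{-2s}\ell(Z_*)}\,u_h\big(\,\cdot\,\exp(-th^{k-2s}Z_*)\big)+o_{L^2}(1),
\]
locally uniformly in $t$.
\end{prop}

\begin{proof}
\emph{Step 1: a generalized eigenvector.} Take unit vectors $\phi_n\in L^2(G)$ whose joint spectra shrink to $(E,\ell)$. Consider their diagonal coefficients for the right regular representation. These are positive definite functions, and their left-invariant derivatives of each order are uniformly bounded. So a subsequence converges in $C^\infty_{\rm loc}$.

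The GNS construction applied to the limit gives a unitary representation $\pi$ and a smooth cyclic unit vector $\phi$. They satisfy $d\pi(\Delta)\phi=-E\phi$, and $\pi(\exp Z)=e^{i\ell(Z)}$ for $Z\in\g_k$.

\emph{Step 2: localization in the layers $j<m$.} Let $G_j=\exp(\g_j\oplus\dots\oplus\g_k)$. Each $g\in G$ can be written uniquely as $g=g'\exp x$, with $g'\in G_m$ and $x=x_1+\dots+x_{m-1}$, $x_j\in\g_j$. The Haar measure is $dg'\,dx$.

Choose $\vartheta\in C_c^\infty(G_{k-m+1})$ such that $\Theta=\int\vartheta(c)\pi(c)\,dc$ satisfies $\Theta\phi\neq0$, and set
\[
f(g)=\Theta\pi(g)\phi .
\]
Then $\Delta f=-Ef$, and $Zf=i\ell(Z)f$ for $Z\in\g_k$. Since $G_{k-m+1}$ commutes with $G_m$, the norms $|f|$ and $|X_jf|$ depend only on $x$.

We claim that they are rapidly decreasing. Let $\mathcal C$ be the span of the functions $x\mapsto\Theta'\pi(\exp x)\phi'$, where $\Theta'$ has the same form as $\Theta$ and $\phi'$ is a smooth vector. These functions are bounded, so it suffices to show that $\mathcal C$ is stable under multiplication by polynomials.

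Let $j<m$, and assume stability under polynomials in $x_1,\dots,x_{j-1}$. For $V\in\g_{k-j}$, the operator $\Theta'd\pi(V)$ has the same form as $\Theta$. Moreover
\[
\Theta'd\pi(V)\pi(\exp x)\phi'=\Theta'\pi(\exp x)\,d\pi(e^{-\operatorname{ad}x}V)\phi' .
\]
By the grading, $e^{-\operatorname{ad}x}V+[x_j,V]$ is a polynomial in $x_1,\dots,x_{j-1}$ only. Since $d\pi([x_j,V])=i\ell([x_j,V])$, the space $\mathcal C$ is stable under multiplication by $\ell([x_j,V])$. As $j<m(\ell)$, these linear forms span $\g_j^*$. The claim follows by induction.

\emph{Step 3: localization in the remaining layers.} Let $\chi\in C_c^\infty(G_m)$ be real and non-zero. For $R\geq1$, set $\chi_R(g)=\chi(\delta_{1/R}g')$ and $v_R=c_R\chi_Rf$, with $\|v_R\|=1$.

Since $G_m$ is normal, $X_j$ acts on functions of $g'$ as a combination of left-invariant fields of $G_m$, with coefficients polynomial in $x$. Each of these fields gains a factor at least $R^{-m}$ on $\chi_R$. The IMS localization formula \cite{Si} and Step 2 give
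\[
\sum_j\|X_jv_R\|^2-E=c_R^2\sum_j\|(X_j\chi_R)f\|^2=O(R^{-2m}).
\]
For $Z\in\g_k$, we have $(Z-i\ell(Z))v_R=c_R(Z\chi_R)f$. This has norm $O(R^{-k})$. It is orthogonal to $v_R$, because $|f|$ does not depend on $g'$.

The joint spectral measure $\mu_R$ of $v_R$ therefore satisfies
\[
\int\lambda\,d\mu_R=E+O(R^{-2m}),\qquad\int\zeta\,d\mu_R=\ell,\qquad\int|\zeta-\ell|^2d\mu_R=O(R^{-2k}).
\]
Since $m\leq k$, Taylor's formula gives $\int(\lambda-\mathcal E(\zeta))\,d\mu_R=O(R^{-2m})$. The integrand is non-negative. By Markov's inequality, and since $E>0$,
\begin{equation}\label{e:prob}
R^{2m}\big(\lambda^s-E^s-(\zeta-\ell)(Z_*)\big)\quad\text{is bounded in $\mu_R$-probability.}
\end{equation}

\emph{Step 4: rescaling.} Take $R=h^{-1+\delta}$, with $\delta\in(0,1)$ so small that $m(1-\delta)>s$, and set $u_h=D_{1/h}v_R$. Since $hR\to0$, $|u_h|^2$ concentrates at the identity.

We have $e^{-itP}u_h=D_{1/h}e^{-ith^{-2s}P}v_R$ and $h^{-2s}R^{-2m}\to0$. By \eqref{e:prob}, we may thus replace $\lambda^s$ by $E^s+(\zeta-\ell)(Z_*)$ in the propagator, with an error $o(1)$. The multiplier $e^{-ith^{-2s}\zeta(Z_*)}$ is the translation by $\exp(-th^{-2s}Z_*)$. After the dilation $D_{1/h}$, it becomes the translation in the statement.
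\end{proof}

\subsection{End of the proof of Theorem \ref{t:carnot}}
The set $\{\ell:m(\ell)=m\}$ is open. Fix a point $\ell_0$ in it, and let $(E,\ell)$ minimize $\lambda+C|\zeta-\ell_0|^2$ on $\mathcal J$. The projection of $\mathcal J$ to $\g_k^*$ is dense. So for large $C$, $\ell$ is close to $\ell_0$, and $m(\ell)=m$. Proposition \ref{p:packet} applies with
\[
\mathcal E(\zeta)=E+C|\ell-\ell_0|^2-C|\zeta-\ell_0|^2 .
\]
By left invariance, the packet may start at any point $g\in\mathring K$.

If $2s<\min(k,2m)$, the packet stays concentrated at $g$ on every bounded time interval, so $T_{\inf}=+\infty$. If $2s=k<2m$, it follows the curve $g\exp(tZ_*)$. This curve stays in $\mathring K$ for a positive time, so $T_{\inf}>0$. \qed

\subsection{End of the proof of Theorem \ref{t:time}}
We identify $\zeta$ with the number $\zeta(Z)$. By \eqref{e:normZ}, $\lambda\geq|\zeta|^{2/k}$ on $\mathcal J$, and the constant is optimal. Since $\mathcal J$ is closed and invariant under scaling, $(1,1)\in\mathcal J$.

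We apply Proposition \ref{p:packet} with a smooth compactly supported function $\mathcal E(\zeta)\leq|\zeta|^{2/k}$ for which equality holds near $\zeta=1$. As $s=k/2$, we get $Z_*=Z$. Hence \eqref{e:obs} fails whenever $\mathring K$ contains a vertical segment of length $T$. This proves $T_{\inf}\geq L(\mathring K)$. \qed

\appendix
\section{Proof of Corollary \ref{c:damped}}
Let $v_h$ be given by Theorem \ref{t:general}(1), and set $\widetilde u(t)=he^{it/h}v_h$. Since $bv_h=0$, the function $\widetilde u$ solves the damped wave equation up to a source term which is $O(h^{\kappa-1})$ in $L^2$. Its energy is at least $1$.

Let $u$ be the exact solution with the same data. The energy inequality for $u-\widetilde u$ shows that $\mathsf E(u,\partial_tu)^{1/2}\geq1/2$ at time $t_h=ch^{1-\kappa}$, for some small $c>0$. On the other hand,
\[
\mathsf E(u_1,\Delta u_0-bu_1)^{1/2}=\mathsf E(iv_h,h\Delta v_h)^{1/2}=O(h^{-1}).
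\]
Hence $f(t_h)\geq c'h=c''t_h^{-1/(\kappa-1)}$. \qed

\end{document}
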